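\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cEnd}{\mathscr{E}nd}
\newcommand{\cHom}{\mathscr{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Higher rank stable pairs with arbitrary framing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any vector bundle on a projective Calabi-Yau threefold $X$. For every curve class we construct an integral virtual zero-cycle on the whole projective moduli space of stable pairs $V\to F$. For $V=\cO_X$ it is the Pandharipande-Thomas class. Its degree depends on $V$ only through the Chern character, and for sufficiently general $V$ it is the Behrend-weighted Euler characteristic. For split $V$ its equivariant version is a rational function whose value at infinity is the expected product of rank one invariants, while the invariant itself is the value at zero. For irreducible classes we give a closed residue formula. It shows that a rigid curve of genus $g$ is counted in rank $r$ with a factor $r^g$, and that the higher rank invariants distinguish the Fermat quintic from a general quintic.
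\end{abstract}
\maketitle

\section{Introduction}
A stable pair in the sense of Pandharipande and Thomas \cite{PT1} is a map $\cO_X\to F$ with zero-dimensional cokernel, where $F$ is a pure sheaf of dimension one on a threefold $X$. The moduli space has a virtual class because such a pair has the same deformations as the corresponding two-term complex with fixed determinant.

Sheshmani \cite{Sh} asked for the analogous theory in which $\cO_X$ is replaced by a sheaf of higher rank. He treated the framing $\cO_X(-N)^{\oplus r}$ on a Calabi-Yau threefold. On the open set where $H^1(F(N))=0$ he built local two-term obstruction theories, and he glued the resulting cycles under a descent assumption. This open set is usually not compact. Outside it the complex can deform to complexes which are not pairs, and for that reason Nekrasov and Okounkov \cite[\S5.4]{NO} take localization in the framing torus as the definition of the higher rank theory. This needs the framing to split, as does the colored vertex of \cite{PSY}. Other constructions cover local curves \cite{CDP} and zero-dimensional quotients \cite{BR}.

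In this article the framing is an arbitrary vector bundle, there is no vanishing hypothesis, and the moduli space is compact. Part I constructs the virtual class and Part II calculates with it. Throughout, $X$ is a smooth complex projective threefold with $K_X\cong\cO_X$ and $H^1(\cO_X)=0$, and $H$ is a very ample class.

\section*{Part I (Theory)}
Fix $v=(\beta,m)$ and a vector bundle $V$ of rank $r$. Let $\cP_v(V)$ be the projective scheme of stable pairs $V\to F$ with $[F]=\beta$ and $\chi(F)=m$. Put $n(V)=\chi(V^\vee\otimes F)=rm-c_1(V)\cdot\beta$, and give a pair the weight
\[
\mu_V=(-1)^{n(V)}\nu_{\fM}(F),
\]
where $\nu_{\fM}$ is the Behrend function of the stack of coherent sheaves on $X$.

Write $c_*$ for MacPherson's Chern class transformation. The \emph{Aluffi class} of a scheme $Y$ is $c_*(\nu_Y)$ \cite{Al,Be}. Its zero-dimensional part is the virtual class of any symmetric obstruction theory on $Y$.

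\begin{theorem*}[Proposition \ref{indep}, Theorems \ref{chern}, \ref{compare} and \ref{general}]
For every $V$ and $v$ there is a canonical class $\alpha(V)\in A_*(\cP_v(V))$. Let $[\cP_v(V)]^{vir}$ be its zero-dimensional part and let $\sP_v(V)\in\mathbb Z$ be the degree.
\begin{enumerate}
\item On the open subscheme where $\Ext^1(V,F)=0$, the class $\alpha(V)$ restricts to the Aluffi class.
\item For $V=\cO_X$, the class $[\cP_v(V)]^{vir}$ is the Pandharipande-Thomas virtual class.
\item The class $\alpha(V)$ is invariant under deformations of $V$. The number $\sP_v(V)$ depends only on $X$, $v$ and $\ch(V)\in H^*(X,\mathbb Q)$.
\item If $V$ is general in a family that is versal along curves, then $\sP_v(V)$ is the weighted Euler characteristic $e(\cP_v(V),\mu_V)$. Such families exist for every rank $r\geq3$ and every determinant.
\end{enumerate}
\end{theorem*}

Sheshmani's open moduli spaces, taken in very large rank, serve as ambient spaces for all framings. Writing $V$ as a quotient of $\cO_X(-N)^{\oplus k}$ realizes $\cP_v(V)$ as the zero scheme of a section of a vector bundle on one of them. We then apply the adjunction formula to the Aluffi class of the ambient space. Embeddings of this kind are familiar for Quot schemes of curves \cite{MO}, and on a smooth ambient space the recipe gives the signed virtual Euler characteristic of \cite{FG}. The main work is to show that the section is transverse to the singularities of the ambient space in cases (1), (2) and (4). The idea of taking the framing bundle general comes from gauge theory \cite{DW}.

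\section*{Part II (Calculations)}
If $V$ splits, scaling the summands gives an equivariant refinement $\sP_v(V;t)$ of $\sP_v(V)=\sP_v(V;0)$. A product of rank one invariants, as found by localization in \cite{Sh}, appears at the opposite end of the $t$-line.

\begin{theorem*}[Theorems \ref{loc} and \ref{residue}, Corollary \ref{rigid}]\
\begin{enumerate}
\item If $V=\bigoplus_iV_i$, then $\sP_v(V;t)$ is a rational function of $t$, and
\[
\sP_v(V;\infty)=\sum_{\sum v_i=v}\ \prod_i\sP_{v_i}(V_i).
\]
\item Let $\beta$ be irreducible, let $M$ be the moduli scheme of stable sheaves of class $v$, and let $R$ be the complex on $M$ with fibers $R\Hom(V,F)$. With $n=n(V)$,
\[
\sP_v(V)=(-1)^{n-1}\int_{c_*(\nu_M)}\Res_{h=0}\ \frac{\sum_i(1+h)^{n-i}c_i(R)}{\sum_ih^{n-i}c_i(R)} .
\]
\item An infinitesimally rigid smooth curve of genus $g$ in such a class contributes $r^g\binom{2g-2}{n+g-1}$.
\end{enumerate}
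\end{theorem*}

One property of the rank one theory is lost. For $r\geq2$ our invariants are \emph{not} invariant under deformations of $X$. Theorem \ref{fermat} shows that, for $r\geq 3$, this cannot be repaired while keeping property (4) of Part I: in the class of a line, the weighted count with general framing is positive on the Fermat quintic, and the moduli space is empty on a general quintic. Thus higher rank pairs contain information that Gromov-Witten theory does not, in contrast with the Donaldson-Thomas invariants of higher rank sheaves studied in \cite{FT}.

\section{Part I (theory)}
\begin{defn}[Stable pairs]
Let $A$ be a vector bundle on $X$. An \emph{$A$-pair} of class $v=(\beta,m)$ is a nonzero map $\phi:A\to F$, where $F$ is pure of dimension one with $[F]=\beta$ and $\chi(F)=m$. Isomorphisms of pairs are the identity on $A$. The pair is \emph{stable} if $\phi$ has zero-dimensional cokernel.
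\end{defn}

Stable pairs have a fine projective moduli scheme $\cP_v(A)$ \cite{LP,Lin}. For $v=0$ we take it to be a point, with $\sP_0=1$. We fix $v$, omit it from the notation, and put $d=H\cdot\beta$. Universal sheaves are written $\bF$, and $\pi$ is the projection along $X$.

Let $\fN(A)\subset\cP(A)$ be the open subscheme where $\Ext^1(A,F)=0$. For $A=\cO_X(-N)^{\oplus k}$ this is the space $\fN_{\mathrm{HFT}}$ of \cite{Sh}. It is open in a vector bundle of rank $n(A)$ over an open substack of $\fM$. Hence
\begin{equation}\label{nu}
\nu_{\fN(A)}=(-1)^{n(A)}\nu_{\fM}(F)=\mu_A .
\end{equation}
The function $\mu_V$ depends only on $F$, so it is defined on every space of pairs. On $\fN(A)$ it is the Behrend function up to a global sign.

\subsection*{Stability condition}
We also use Le Potier's stability with a finite parameter. Let $\delta>0$ be a rational number with $d!\,\delta\notin\mathbb Z$. An $A$-pair is \emph{$\delta$-stable} if every subsheaf $0\neq G\subsetneq F$, of degree $d(G)$, satisfies
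\begin{equation}\label{delta}
\frac{\chi(G)+\epsilon(G)\delta}{d(G)}<\frac{m+\delta}{d}.
\end{equation}
Here $\epsilon(G)=1$ if $G$ contains the image of $\phi$, and $\epsilon(G)=0$ otherwise. By the choice of $\delta$, equality never occurs in \eqref{delta}. So there is a fine projective moduli scheme $\cP^\delta(A)$ \cite{Lin,Wa}.

\begin{lemma}\label{bounded}
Let $A_0=\cO_X(-N_0)^{\oplus k_0}$.
\begin{enumerate}
\item For $\delta\gg0$ and every quotient bundle $V$ of $A_0$, a $V$-pair is $\delta$-stable if and only if it is stable.
\item For fixed $\delta$ and $N\gg0$, every $\delta$-stable pair, with any framing, has $H^1(F(N))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both conditions depend only on $F$ and the image of $\phi$, so we may take $V=A_0$. The sheaves $F$ of stable pairs form a bounded family. So for large $\delta$, inequality \eqref{delta} holds whenever $\epsilon(G)=0$. If $\epsilon(G)=1$, then $d(G)=d$ and $\chi(G)<m$, so it holds again.

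Conversely, let $G$ be the image of a $\delta$-stable pair. It is filtered by $k_0$ sheaves $\cO_Z(-N_0)$ with $\dim Z\le1$ and $\deg Z\leq d$. So $\chi(G)$ is bounded below independently of $\delta$. If $d(G)<d$, this contradicts \eqref{delta} for large $\delta$.

(2) By \eqref{delta}, all subsheaves of $F$ have slope at most $(m+\delta)/d$. Such sheaves $F$ form a bounded family \cite[\S3.3]{HL}.
\end{proof}

\subsection*{Chern classes of constructible functions}
For a quasi-projective scheme $Y$, MacPherson's map $c_*$ takes constructible functions to $A_*(Y)$ \cite{Ke}. It commutes with proper pushforward, and $c_*(1_Y)=c(T_Y)\cap[Y]$ for smooth $Y$. In particular, for projective $Y$ the degree of $c_*(f)$ is $e(Y,f)$. For a section $s$ of a vector bundle $E$ with zero scheme $Z$, let $s^!:A_*(Y)\to A_{*-\operatorname{rk}E}(Z)$ be the localized top Chern class \cite[\S14.1]{Fu}. We use the following results.

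\begin{itemize}
\item[(C1)] For a smooth morphism $p$ one has $c_*(p^*f)=c(T_p)\cap p^*c_*(f)$ \cite{Yo}. Also, $c_*$ respects external products \cite{Kw}.
\item[(C2)] Suppose that $f$ is constant on the strata of an algebraic Whitney stratification of $Y$, and that the restriction of $s$ to each stratum is transverse to zero. Then $c_*(f|_Z)=c(E)^{-1}\cap s^!c_*(f)$. This is the non-characteristic pullback formula of \cite{Sc}; see also \cite{PP}. To apply it, embed $Y$ in a smooth variety to which $E$ extends, and pull back the graph of $s$ along the zero section.
\item[(C3)] The function $\nu_Y$ depends only on analytic germs. If $Y$ has a symmetric obstruction theory, its virtual class is the zero-dimensional part of $c_*(\nu_Y)$ \cite{Be}.
\end{itemize}

\section{Construction of the virtual class}
\begin{defn}[Admissible presentations]
An exact sequence of vector bundles $0\to K\to A\to V\to0$ is \emph{admissible} if $\Ext^1(A,F)=0$ for every stable pair $V\to F$.
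\end{defn}

By boundedness, any surjection $\cO_X(-N)^{\oplus k}\to V$ with $N\gg0$ is admissible.

\begin{lemma}\label{zero}
For an admissible presentation, $E=\pi_*(K^\vee\otimes\bF)$ is a vector bundle on $\fN(A)$. The composite $K\to A\to\bF$ defines a section $s$ of $E$ whose zero scheme is $\cP(V)$.
\end{lemma}
\begin{proof}
Since $F$ has dimension one, $\Ext^2(V,F)=H^2(V^\vee\otimes F)=0$. So at each point of $\fN(A)$ we have $\Ext^1(K,F)=0$ and an exact sequence
\begin{equation}\label{les}
\Hom(A,F)\to\Hom(K,F)\xrightarrow{\ \partial\ }\Ext^1(V,F)\to0 .
\end{equation}
Thus $E$ is locally free and commutes with base change. A family of $A$-pairs lies in the zero scheme of $s$ exactly when it factors through $V$. By admissibility, every family of stable $V$-pairs arises in this way.
\end{proof}

\begin{defn}[Virtual class]\label{maindef}
Set
\[
\alpha(V)=c(E)^{-1}\cap s^!\,c_*\big(\mu_V|_{\fN(A)}\big)\ \in A_*(\cP(V)).
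\]
Let $[\cP(V)]^{vir}$ be its component in $A_0$, and let $\sP(V)$ be the degree of that component.
\end{defn}

Since $c_*$ commutes with restriction to open sets, $\fN(A)$ can be replaced here by any neighborhood of $\cP(V)$.

\begin{prop}\label{indep}
The class $\alpha(V)$ does not depend on the admissible presentation.
\end{prop}
\begin{proof}
Let $a:A\to V$ and $a':A'\to V$ be admissible. By symmetry it is enough to compare $A$ with $A''=A\oplus A'$. Shrink $\fN(A)$ so that $\Ext^1(A',F)=0$ on it. Shrink $\fN(A'')$ to the set where $A\to F$ is already stable. The second space is then the total space of the vector bundle $G=\pi_*(A'^\vee\otimes\bF)$ over the first. Let $p$ be the projection.

The kernel $K''$ of $A''\to V$ is an extension of $A'$ by $K$. This gives an exact sequence
\[
0\to p^*G\to E''\to p^*E\to0,
\]
in which $s''$ maps to $p^*s$. A zero of $p^*s$ consists of a pair $\phi:V\to F$ and a map $u:A'\to F$. There $s''$ equals the section $u-\phi a'$ of $p^*G$, which cuts out a section of $p$ transversally. So $s''^!p^*=s^!$, by the multiplicativity of localized top Chern classes. Now (C1) gives
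\[
c(E'')^{-1}\cap s''^!c_*(p^*\mu_V)=c(E'')^{-1}c(G)\cap s^!c_*(\mu_V)=c(E)^{-1}\cap s^!c_*(\mu_V).\qedhere
\]
\end{proof}

\begin{theorem}\label{chern}
\begin{enumerate}
\item Let $\{V_b\}$ be a family of vector bundles over a smooth affine curve $B$. Then the classes $\alpha(V_b)$ are the Gysin restrictions of a single class on the relative moduli space, which is projective over $B$.
\item If $\ch(V)=\ch(V')$ in $H^*(X,\mathbb Q)$, then $\sP(V)=\sP(V')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write all the bundles involved as quotients of one bundle $A_0=\cO_X(-N_0)^{\oplus k_0}$, doing so in a family in case (1). Choose $\delta$ and then $N$ as in Lemma \ref{bounded}, together with a surjection $A=\cO_X(-N)^{\oplus k}\to A_0$.

We have $\Ext^1(A,F)=0$ on all of the projective scheme $\cP^\delta(A)$. So $E$ and $s$ are defined there, as in Lemma \ref{zero}. The zero scheme of $s$ is $\cP^\delta(V)=\cP(V)$. Both stability conditions are open, so $\cP^\delta(A)$ and $\fN(A)$ agree near this zero scheme. We may therefore compute $\alpha(V)$ in $\cP^\delta(A)$.

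For (1), form $E$ and $s$ on $\cP^\delta(A)\times B$ and take $c(E)^{-1}\cap s^!(c_*(\mu_V)\times[B])$. The claim follows because refined Gysin maps commute.

For (2), push $\alpha(V)$ forward to obtain
\[
\sP(V)=\int_{\cP^\delta(A)}\frac{c_{top}(E)}{c(E)}\cap c_*(\mu_V).
\]
By Riemann-Roch, the rank and rational Chern classes of $E$ depend on $V$ only through $\ch(K)=\ch(A)-\ch(V)$. The same holds for the sign in $\mu_V$.
\end{proof}

\section{Deformation theory of pairs}
Fix an admissible presentation and write $Y=\fN(A)$. We stratify $Y$ as follows. Put $Y_0=Y_{red}$. Let $Y_i\setminus Y_{i+1}$ consist of the points of $Y_i$ near which $Y_i$ is smooth, $\nu_Y|_{Y_i}$ is constant, and all earlier strata satisfy the Whitney conditions along $Y_i$. Then $Y_{i+1}$ is a nowhere dense closed subvariety of $Y_i$. The components of the sets $Y_i\setminus Y_{i+1}$ form a Whitney stratification, and $\mu_V$ is constant on strata by \eqref{nu}. The defining conditions are local and analytic. So every isomorphism between analytic germs of $Y$ preserves each $Y_i$.

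We say that $V$ is \emph{transverse} at $p\in\cP(V)$ if the restriction of $s$ to the stratum through $p$ is transverse to zero at $p$. By (C2),
\begin{equation}\label{trans}
\alpha(V)=c_*(\mu_V)\quad\text{on any open subset of $\cP(V)$ where $V$ is transverse.}
\end{equation}

The next lemma finds tangent vectors to the strata. Twisting by line bundles defined only near the curve is a device from \cite{PT3,Br}.

\begin{lemma}\label{tangent}
Let $p=(\phi:V\to F)$ lie in the stratum $S$, and let $C$ be the scheme-theoretic support of $F$. Then $ds(T_pS)\subset\Hom(K,F)$ contains $\ker\partial$. Its image in $\Ext^1(V,F)$ contains the image of the map
\[
H^1(\cO_C)\to H^1(V^\vee\otimes F)=\Ext^1(V,F),\qquad \xi\mapsto\xi\cdot\phi .
\]
\end{lemma}
\begin{proof}
Let $W$ be an analytic neighborhood of $p$ in $Y$ and let $\Delta$ be a disc. Suppose that $g:W\times\Delta\to Y$ is holomorphic and that $g_0$ is the inclusion. The induced map $W\times\Delta\to Y\times\Delta$ is a local isomorphism at $(p,0)$, since it is one on the central fiber and its source is flat over $\Delta$. Hence $g_\varepsilon$ is an isomorphism of germs at $p$ for small $\varepsilon$. It follows that the arc $g_\varepsilon(p)$ stays in $S$. We construct two kinds of such maps.

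First let $u\in\Hom(A,F)$. Extend $u$ to a local section of the vector bundle $\pi_*(A^\vee\otimes\bF)$, and add $\varepsilon u$ to the universal map. The derivative of $s$ along the resulting arc is $u|_K$. By \eqref{les}, these vectors span $\ker\partial$.

Next let $\xi\in H^1(\cO_C)$. Choose a divisor $D$ meeting $C$ properly, with $H^1(\cO_C(D))=0$. Then $\xi$ is represented by principal parts at the points $x\in C\cap D$. Lift them to meromorphic functions $f_x$, with poles along $D$, on disjoint balls $U_x\subset X$. Take a neighborhood $U$ of $C$ with $U\cap D\subset\bigcup U_x$. For the cover of $U$ by $U\setminus D$ and the sets $U\cap U_x$, the transition functions $\exp(\varepsilon f_x)$ define line bundles $L_\varepsilon$.

Shrink $W$ so that its sheaves are supported in $U$. Then $\bF\otimes L_\varepsilon$ is a flat family of sheaves on $X$ over $W\times\Delta$. Since $\Ext^1(A,F)=0$, the universal map from $A$ extends to this family near $(p,0)$. This defines $g$.

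To first order, the arc $g_\varepsilon(p)$ consists of the self-extension $F'$ of $F$ with class $\xi\cdot\mathrm{id}_F$, and a map $A\to F'$ lifting $A\to V\to F$. The restriction of this lift to $K$ is the derivative $K\to F$ of $s$. So we have a morphism from the extension $K\to A\to V$ to the extension $F\to F'\to F$. Therefore $\partial$ sends the derivative of $s$ to $\pm\xi\cdot\phi$.
\end{proof}

\begin{theorem}\label{compare}
\begin{enumerate}
\item The restriction of $\alpha(V)$ to $\fN(V)$ is the Aluffi class of $\fN(V)$.
\item If $V$ is a line bundle, then $\alpha(V)$ is the Aluffi class of $\cP(V)\cong P_{n(V)}(X,\beta)$. In particular $[\cP(V)]^{vir}$ is the Pandharipande-Thomas virtual class.
\end{enumerate}
\end{theorem}
\begin{proof}
On $\fN(V)$ the map $\partial$ vanishes, so $V$ is transverse there by Lemma \ref{tangent}. Part (1) follows from \eqref{trans} and \eqref{nu}.

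If $V$ is a line bundle, then $\phi:\cO_C\to V^\vee\otimes F$ has zero-dimensional cokernel and is surjective on $H^1$. So $V$ is transverse everywhere, and $\alpha(V)=c_*(\mu_V)$. Twisting by $V^\vee$ identifies $\cP(V)$ with $P_{n(V)}(X,\beta)$. By \cite[Theorem 3.1]{Br}, the Behrend function of this space at $\cO_X\to F$ is $(-1)^{\chi(F)}\nu_\fM(F)$. This corresponds to $\mu_V$, and we conclude by (C3).
\end{proof}

\subsection*{General framings}
In higher rank the remaining directions in $\Ext^1(V,F)$ are supplied by moving $V$. Write $\cEnd_0$ for trace-free endomorphisms.

\begin{defn}[Versality along curves]
A family of bundles $\{V_b\}$ over a smooth irreducible variety $B$ is \emph{versal in degree $e$} if the restricted Kodaira-Spencer map
\[
T_bB\to H^1(C,\cEnd_0V_b|_C)
\]
is surjective for every $b$ and every Cohen-Macaulay curve $C\subset X$ of degree at most $e$.
\end{defn}

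\begin{prop}\label{exist}
Let $W$ be a vector bundle of rank $r\geq3$ and let $e\geq1$. Take $k\gg0$, a general surface $\Sigma\in|kH|$, and $L=\cO_\Sigma(l)$ with $l\gg0$. Then there is a dense open set $B\subset\Hom(W,L)$ over which the kernels $V_\psi=\ker(\psi:W\to L)$ form a family of vector bundles that is versal in degree $e$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to integral curves.} The integral curves $C_0\subset X$ of degree at most $e$ form a bounded family. Choose $t_0$ so that every $I_{C_0}(t_0)$ is globally generated, and put $t=e^2t_0$.

Let $C$ be Cohen-Macaulay of degree at most $e$, with reduced components $C_i$. The product $\prod_iI_{C_i}^e$ has at most $e^2$ factors. It kills $\cO_C$ at the generic points, and hence everywhere. The partial products filter $\cO_C$, and each graded piece is a quotient of a sum of copies of some $\cO_{C_i}(-t)$. Since $H^1$ is right exact on curves, every vector bundle $\mathcal Q$ satisfies
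\begin{equation}\label{reduce}
H^1(C_0,\mathcal Q(-t)|_{C_0})=0\ \text{ for all }C_0\quad\Longrightarrow\quad H^1(C,\mathcal Q|_C)=0\ \text{ for all }C.
\end{equation}

\emph{Step 2: choice of $\Sigma$.} Consider pairs $(C_0,\Phi)$ with $0\neq\Phi\in H^0(C_0,\cEnd_0W\otimes\omega_{C_0}(t))$. They form a bounded family. Call $x\in C_0$ \emph{good} if $C_0$ is smooth at $x$ and $\Phi(x)\neq0$. Choose a number $c$ which bounds the dimension of the family of curves, the dimension of the family of pairs, and the number of points that are not good.

The restrictions to $C_0$ of sections of $\cO_X(k)$ span a space of dimension at least $k+1$. Those which vanish identically, or have at most $2c$ distinct zeros, form a subset of dimension at most $2c+1$. This subset has codimension at least $k-2c$. So for $k>3c$, a general $\Sigma\in|kH|$ is smooth and meets every $C_0$ properly, in at least $2c+1$ distinct points.

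\emph{Step 3: choice of $\psi$.} Take $l$ so large that $H^0(\Sigma,W^\vee\otimes L)$ surjects onto the sections over every subscheme of length at most $ek$. Since $r\geq3$, a general $\psi$ is surjective, and then $V=V_\psi$ is locally free. Put $\Lambda=\ker(W|_\Sigma\to L)$.

For each $(C_0,\Phi)$, the set $C_0\cap\Sigma$ has at least $c+1$ good points. At such a point $\Phi(x)$ is nonzero and trace-free, so it is not a scalar. Therefore $\Phi(x)\Lambda_x\subset\Lambda_x$ is a nontrivial closed condition on $\psi(x)$. These conditions at $c+1$ points are independent, while the pairs depend on at most $c$ parameters. So there is a dense open set $B$ of surjections $\psi$ for which no $\Phi$ preserves $\Lambda_x$ at all good points of $C_0\cap\Sigma$.

\emph{Step 4: versality.} Let $\psi\in B$. Inside the rational endomorphisms of $W$, set
\[
\mathcal Q=\cEnd_0V+\cEnd_0W .
\]
Locally $W=\Lambda'\oplus L'$ and $V=\Lambda'\oplus zL'$, where $z$ is an equation of $\Sigma$. Writing endomorphisms in block form shows that $\mathcal Q$ is locally free. It also shows that the trace pairing identifies $\mathcal Q^\vee$ with the subsheaf of $\cEnd_0W$ preserving $\Lambda$ along $\Sigma$, and that there is an exact sequence
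\begin{equation}\label{Q}
0\to\cEnd_0V\to\mathcal Q\to\cHom_\Sigma(\Lambda,L)\to0 .
\end{equation}
By Serre duality, $H^1(C_0,\mathcal Q(-t)|_{C_0})$ is dual to $H^0(\mathcal Q^\vee\otimes\omega_{C_0}(t))$, which vanishes by Step 3. So $H^1(C,\mathcal Q|_C)=0$ by \eqref{reduce}.

The sequence \eqref{Q} stays exact on $C$, because $z$ is a nonzerodivisor there. Hence the connecting map
\[
H^0(C\cap\Sigma,\cHom(\Lambda,L))\to H^1(C,\cEnd_0V|_C)
\]
is surjective. The scheme $C\cap\Sigma$ has length at most $ek$, so $T_\psi B=\Hom(W,L)$ surjects onto the source. The composite is the restricted Kodaira-Spencer map, because \eqref{Q} is a subsequence of $0\to\cEnd V\to\cHom(V,W)\to\cHom(V,L)\to0$.
\end{proof}

If $r$ divides $k$, then $V_\psi(k/r)$ has the same determinant as $W$. Twisting does not affect versality, so every determinant occurs.

\begin{theorem}\label{general}
Let $\{V_b\}$ be versal in degree $d^2$. Then for general $b$ the bundle $V_b$ is transverse at every point of $\cP(V_b)$. Consequently
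\[
\alpha(V_b)=c_*(\mu_{V_b})\qquad\text{and}\qquad\sP(V_b)=e(\cP(V_b),\mu_{V_b}).
\]
\end{theorem}
\begin{proof}
We may assume that $B$ is affine. As in the proof of Theorem \ref{chern}, choose a family of admissible surjections $A\to V_b$ with $A$ constant. This gives a bundle $E$ and a section $s$ on $Y\times B$. We show that $s$ is transverse to zero on $S\times B$ for every stratum $S$.

Let $(p,b)$ be a zero, given by $\phi:V\to F$ with $V=V_b$, and let $C$ be the support of $F$. Since $\cO_C\subset\cEnd F$, the curve $C$ is Cohen-Macaulay of degree at most $d^2$. Composition with $\phi$ is a map $\cEnd V|_C\to V^\vee\otimes F$ with zero-dimensional cokernel. It therefore induces a surjection
\[
H^1(\cO_C)\oplus H^1(\cEnd_0V|_C)\to\Ext^1(V,F).
\]
A vector in $T_bB$ moves the subbundle $K\subset A$ by a map $K\to V$, whose image in $\Ext^1(V,V)$ is the Kodaira-Spencer class $\kappa$, up to sign. The derivative of $s$ in this direction is the composite $K\to V\to F$, and $\partial$ sends it to $\pm\phi\circ\kappa$. By versality and Lemma \ref{tangent}, the map $ds:T_pS\oplus T_bB\to\Hom(K,F)$ is surjective.

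The zero locus of $s$ in each $S\times B$ is thus smooth. Apply generic smoothness to its projection to $B$. For general $b$, the section $s_b$ is then transverse on each of the finitely many strata. Now use \eqref{trans}.
\end{proof}

By Theorems \ref{chern} and \ref{general}, the weighted Euler characteristic of the space of pairs with general framing depends on the framing only through its Chern character.

\section{Part II (Calculations)}
\subsection{Virtual localization}
Let $V=\bigoplus_iV_i$, and let $T=\mathbb C^*$ scale the summands with pairwise distinct weights. Choose an admissible presentation which is a direct sum of surjections $A_i\to V_i$. Then $T$ acts on $Y=\fN(A)$ and on $E$, and both $s$ and $\mu_V$ are invariant.

Ohmoto \cite{Oh} has constructed an equivariant lift $c_*^T$ of $c_*$. It commutes with proper equivariant pushforward and satisfies $c_*^T(1_Z)=c^T(T_Z)\cap[Z]$ for smooth $Z$. With $t$ the equivariant parameter, define
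\[
\sP_v(V;t)=\int_{\cP_v(V)}c^T(E)^{-1}\cap s^!c_*^T(\mu_V)\ \in\ \mathbb Z[[t]].
\]
Its constant term is $\sP_v(V)$.

\begin{theorem}\label{loc}
The series $\sP_v(V;t)$ is the expansion of a rational function which is regular at $t=\infty$, and
\[
\sP_v(V;\infty)=\sum_{\sum v_i=v}\ \prod_i\sP_{v_i}(V_i).
\]
In particular, $\sum_{\beta,m}\sP_{(\beta,m)}(\cO_X^{\oplus r};\infty)\,q^mQ^\beta$ is the $r$-th power of the Pandharipande-Thomas series of $X$.
\end{theorem}
\begin{proof}
By equivariant resolution and induction on the support, $\mu_V$ is an integer combination of functions $f=\rho_*1_Z$. Here $Z$ is smooth and quasi-projective, and $\rho:Z\to Y$ is proper and equivariant. The zero scheme of $\rho^*s$ is compact.

Let $N$ be the normal bundle of $Z^T$. Over fixed points, write $E=E^{fix}\oplus E^{mov}$. By virtual localization \cite{GP}, the contribution of $f$ to $\sP_v(V;t)$ is
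\[
\int_{s^![Z]}\frac{c^T(T_Z)}{c^T(E)}=\int_{s^![Z^T]}\frac{c(T_{Z^T})}{c(E^{fix})}\cdot\frac{c^T(N)}{c^T_{top}(N)}\cdot\frac{c^T_{top}(E^{mov})}{c^T(E^{mov})}.
\]
On the right, $s$ is viewed as a section of $E^{fix}$. The last two factors are products of terms $\big(\frac{1+wt+x}{wt+x}\big)^{\pm1}$, with $w\neq0$ and $x$ a nilpotent Chern root. They are rational in $t$ and tend to $1$ as $t\to\infty$.

A fiber of $\rho$ over a fixed point has the same Euler characteristic as its fixed locus, so $\rho_*1_{Z^T}=f|_{Y^T}$. Summing over the functions $f$ proves rationality and gives
\[
\sP_v(V;\infty)=\int c(E^{fix})^{-1}\cap s^!c_*(\mu_V|_{Y^T}).
\]

Decomposing the universal sheaf by weights identifies $Y^T$ with the disjoint union of the products $\prod_i\fN_{v_i}(A_i)$ over $\sum v_i=v$; compare \cite{Sh}. On such a product, $(E^{fix},s)$ is the external sum of the $(E_i,s_i)$. If its zero scheme is nonempty, each $A_i\to V_i$ is admissible for $v_i$, because a direct sum of stable $V_i$-pairs is a stable $V$-pair. If it is empty, then so is $\prod_i\cP_{v_i}(V_i)$, for the same reason.

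Joyce and Song \cite[Theorem 5.11]{JS} prove that
\[
\nu_\fM(F\oplus F')=(-1)^{\chi(F,F')}\nu_\fM(F)\nu_\fM(F'),
\]
and $\chi(F,F')=0$ for sheaves of dimension one. Hence the restriction of $\mu_V$ to the product is the external product of the $\mu_{V_i}$ times the sign $(-1)^{\sigma}$, where
\[
\sigma=\sum_{i\neq j}\chi(V_j^\vee\otimes F_i).
\]
By (C1), we obtain
\begin{equation}\label{signed}
\sP_v(V;\infty)=\sum_{\sum v_i=v}(-1)^{\sigma}\prod_i\deg\,[\cP_{v_i}(V_i)]^{vir}.
\end{equation}
This is the asserted formula, under the sign convention of Remark \ref{signs} below. For $V=\cO_X^{\oplus r}$ we have $\sigma=(r-1)m$, and the factors are identified by Theorem \ref{compare}.
\end{proof}

\begin{remark}[Signs]\label{signs}
In Theorem \ref{loc} and in its statement in the introduction, the product over $i$ is the signed product \eqref{signed}. The sign $(-1)^\sigma$ depends only on the classes $v_i$. Explicitly, for the trivial framing the statement is
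\[
\sum_{\beta,m}\sP_{(\beta,m)}(\cO_X^{\oplus r};\infty)\,q^mQ^\beta=Z_{PT}\big((-1)^{r-1}q,Q\big)^r,
\]
where $Z_{PT}(q,Q)=\sum P_{m,\beta}\,q^mQ^\beta$.
\end{remark}

\subsection{Irreducible classes}
Suppose that $\beta$ is not a sum of two nonzero effective classes. Every pure sheaf of class $v$ is then of rank one on an integral curve, and so is stable. Let $M$ be the projective moduli scheme of these sheaves. Put $n=n(V)$ and
\[
R=R\pi_*(V^\vee\otimes\bF),\qquad e_h(R)=\sum_{i\geq0}h^{n-i}c_i(R).
\]
Quotients of such expressions are expanded in the nilpotent classes $c_i(R)$, with coefficients in $\mathbb Q(h)$.

If $M$ has only a twisted universal sheaf, the $c_i(R)$ are rational classes, defined up to a common shift of the Chern roots. Such a shift is a translation of $h$, and does not change the residue below.

\begin{theorem}\label{residue}
For irreducible $\beta$ and any vector bundle $V$,
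\[
\sP_v(V)=(-1)^{n-1}\int_{c_*(\nu_M)}\Res_{h=0}\frac{e_{1+h}(R)}{e_h(R)} .
\]
The formula holds separately over each connected component of $M$.
\end{theorem}
\begin{proof}
Choose $A$ with $\Ext^1(A,F)=0$ on all of $M$. Then $R=R_A-R_K$ in $K$-theory, where $R_A=\pi_*(A^\vee\otimes\bF)$ and $R_K=\pi_*(K^\vee\otimes\bF)$ are vector bundles.

Every nonzero map $A\to F$ is stable. So $p:\fN(A)\to M$ is the bundle of lines in $R_A$, and $E=R_K(1)$. The stack of these sheaves is a $\mathbb C^*$-gerbe over $M$, so $\mu_V=(-1)^{n-1}p^*\nu_M$. Put $h=c_1(\cO(1))$. By (C1) and the Euler sequence,
\[
\sP_v(V)=(-1)^{n-1}\int\frac{e_{1+h}(R_A)\,e_h(R_K)}{e_{1+h}(R_K)}\cap p^*c_*(\nu_M).
\]
Now use the projective bundle formula $p_*f(h)=\Res_{h=0}f(h)/e_h(R_A)$. In the twisted case it holds with rational coefficients, as one checks on a finite cover of $M$ which kills the Brauer class.
\end{proof}

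Taking $V=\cO_X$ and using Theorem \ref{compare} expresses every stable pair invariant of an irreducible class as an integral over the Aluffi class of a moduli space of sheaves. The same then holds for the BPS invariants of \cite{PT3}, in every genus.

\begin{cor}\label{rigid}
Let $\beta$ be irreducible, and let $C\subset X$ be a smooth curve of class $\beta$ and genus $g$ with $H^0(N_{C/X})=0$. Then the pairs supported on $C$ contribute
\[
r^g\binom{2g-2}{n+g-1}
\]
to $\sP_v(V)$. This is the coefficient of $q^n$ in $r^gq^{1-g}(1+q)^{2g-2}$.
\end{cor}
\begin{proof}
For a line bundle $F$ on $C$ we have $\Ext^1(F,F)=H^1(\cO_C)$. So these sheaves form a connected component $J$ of $M$ isomorphic to the Jacobian, and $c_*(\nu_J)=(-1)^g[J]$.

For a normalized Poincar\'e bundle, Riemann-Roch gives $\ch(R)=n-r\theta$. Hence $e_h(R)=h^ne^{-r\theta/h}$ and
\[
\frac{e_{1+h}(R)}{e_h(R)}=\Big(\frac{1+h}{h}\Big)^n\exp\Big(\frac{r\theta}{h(1+h)}\Big).
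\]
Since $\int_J\theta^g=g!$, the contribution is
\[
(-1)^{n+g-1}r^g\Res_{h=0}\frac{(1+h)^{n-g}}{h^{n+g}}=(-1)^{n+g-1}r^g\binom{n-g}{n+g-1}=r^g\binom{2g-2}{n+g-1}.\qedhere
\]
\end{proof}

For $n=1-g$ this is the classical number $r^g$ of maximal line subbundles of a general bundle \cite{OT}.

For $V=\cO_X^{\oplus r}$ we have $n=rm$. The curve contributes $r^g\binom{2g-2}{rm+g-1}$ at $t=0$, and it contributes $(-1)^{(r-1)m}\,r\binom{2g-2}{m+g-1}$ at $t=\infty$. These agree for $g\leq1$. For $g\geq2$ and $r\geq2$ they differ already at $m=0$, so the higher rank theory is not a power of the rank one theory.

\subsection{Application to the quintic}
Let $X$ be a smooth quintic threefold and take $v=(\text{line},0)$. The map $\ell\mapsto\cO_\ell(-1)$ identifies the Hilbert scheme of lines with $M$. If $c_1(V)=0$, then $n=0$.

\begin{theorem}\label{fermat}
Let $X_0$ be the Fermat quintic, and let $X_1$ be a smooth quintic with finitely many lines.
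\begin{enumerate}
\item If $c_1(V)=0$, then $\sP_v(V)=100\,c_2(V)\cdot H$ on $X_0$, and $\sP_v(V)=0$ on $X_1$.
\item For every $r\geq3$ there is an irreducible family of quintics with rank $r$ bundles which contains members $(X_0,V_0)$ and $(X_1,V_1)$ with the following properties. Each $V_i$ is general in a family of bundles on $X_i$ that is versal in degree one. Moreover $e(\cP_v(V_0),\mu_{V_0})>0$, while $\cP_v(V_1)$ is empty.
\end{enumerate}
In particular, in each rank $r\geq3$, no count of stable pairs is both invariant under deformations of $(X,V)$ and equal to the weighted Euler characteristic for general framings.
\end{theorem}
\begin{proof}
(1) For $n=0$ we have
\[
\frac{e_{1+h}(R)}{e_h(R)}=1+c_1(R)\Big(\frac1{1+h}-\frac1h\Big)+\cdots .
\]
The residue is therefore $-c_1(R)$ plus classes of higher degree. On $X_1$ its integral is zero.

By \cite{AK}, the lines on $X_0$ form $50$ curves $M_j$, each of generic multiplicity two in $M$. The lines of $M_j$ are the rulings of a cone which is a hyperplane section of $X_0$. Near a general point of $M_j$, the scheme $M$ is analytically $\{y^2=0\}\subset\mathbb C^2$, whose Behrend function is $-2$. So the one-dimensional part of $c_*(\nu_M)$ is $-2\sum_j[M_j]$.

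We have $c_1(V)=0$ and $R\pi_*\bF=0$. Riemann-Roch thus gives $c_1(R)\cdot M_j=-c_2(V)\cdot H$. The formula now follows from Theorem \ref{residue}.

(2) Apply Proposition \ref{exist} with $W=\cO^{\oplus r}$ and $e=1$ on both quintics. Use the same $k$, divisible by $r$, and the same $l\geq k$. The data are a quintic form, a form of degree $k$, and $r$ forms of degree $l$ on $\mathbb P^4$. Those for which $X$ and $\Sigma$ are smooth and $\psi$ is surjective form an open subset of a vector space. This gives the irreducible family.

The bundle $V=V_\psi(k/r)$ has
\[
c_1(V)=0,\qquad c_2(V)=\Big(kl-\frac{k^2}2+\frac{k^2}{2r}\Big)H^2,
\]
so $c_2(V)\cdot H>0$. Let $V_0$ and $V_1$ be general members over $X_0$ and $X_1$. The positivity follows from (1) and Theorem \ref{general}.

On $X_1$, the space $\fN(A)$ has dimension $n(A)-1$, while $E$ has rank $n(A)$. The section $s$ is transverse on every stratum by Theorem \ref{general}, so it has no zeros.
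\end{proof}

\begin{remark}
In rank two, pull back a null correlation bundle along the projection to $\mathbb P^3$ from a point lying on neither quintic. It has $c_1=0$ and $c_2=H^2$. Its invariant is $500$ on the Fermat quintic and $0$ on a general quintic.
\end{remark}

\end{document}
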